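\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Localization over IET's]{Localization for Schr\"odinger Operators over Interval Exchange Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ergodic Schr\"odinger operators, Anderson localization, density of states, interval exchange transformations}
\subjclass[2020]{Primary 81Q10; Secondary 37E05, 47B36, 82B44}

\begin{abstract}
We study discrete one-dimensional Schr\"odinger operators whose potentials are sampled along a typical interval exchange transformation that is not a rotation. These operators are known to have no absolutely continuous spectrum. We show that they typically have point spectrum. For every $C^1$ sampling function with $f(0)\neq f(1)$, an open and dense condition, we prove Anderson localization at small coupling. At arbitrary coupling, and for a prevalent smooth or analytic sampling function, periodic or not, we prove that the eigenvalues are dense in the spectrum and that every portion of the spectrum has positive Lebesgue measure. No monotonicity or transversality is assumed.
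\end{abstract}

\maketitle

\section{Introduction}\label{s.int}

Let $T$ be an interval exchange transformation of $\Omega=[0,1)$, given by an irreducible permutation $\pi$ of $r$ symbols and a length vector $\Lambda$. A sampling function $f:[0,1]\to\R$, a coupling constant $\lambda>0$ and a phase $\omega\in\Omega$ determine the operator
\begin{equation}\label{f.oper}
[H_\omega\psi](n)=\psi(n+1)+\psi(n-1)+\lambda f(T^n\omega)\psi(n)
\end{equation}
on $\ell^2(\Z)$. When Lebesgue measure is ergodic, the spectrum of $H_\omega$ and its three parts are almost surely equal to fixed sets $\Sigma$, $\Sigma_\mathrm{ac}$, $\Sigma_\mathrm{sc}$, $\Sigma_\mathrm{pp}$. The basic problem is to determine these sets for typical $T$ and regular $f$.

Chaika, Damanik and Kr\"uger \cite{cdk} settled the absolutely continuous part. They proved that $\Sigma_\mathrm{ac}=\emptyset$ if $f$ is Lipschitz and non-constant and $T$ is weakly mixing and satisfies the Keane condition. By Avila and Forni \cite{af}, this covers almost every $\Lambda$ unless $\pi$ is of rotation class. Their motivation was the Kotani-Last conjecture, which has since been disproved in general \cite{a,vy}.

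This leaves open which kind of singular spectrum occurs. The known answers all point to singular continuous spectrum. Eigenvalues are almost surely absent for Liouville interval exchanges and H\"older $f$ \cite[Section~6]{cdk}. They are also absent for almost every interval exchange if $f$ is constant on the exchanged intervals \cite{cgo}, or if $f$ is a generic continuous function \cite{bd}. We know of no result that produces eigenvalues for a Lipschitz sampling function when $\pi$ is not of rotation class.

Small coupling is the hardest regime for localization over zero-entropy dynamics, and the results there rest on monotonicity of $f$. Jitomirskaya and Kachkovskiy \cite{jk} treated monotone functions with slope bounded below over rotations. Jitomirskaya, Levi and Stoiber \cite{jls} allowed flat pieces, and also certain non-monotone functions in which the increasing part dominates. Jian, Shi and Yan \cite{jsy} treated monotone functions over the skew-shift.

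We show that weak mixing can take the place of monotonicity. Let $L(E)$ denote the Lyapunov exponent. We say that a solution $\psi$ of $H_\omega\psi=E\psi$ \emph{decays at the Lyapunov rate} if $L(E)>0$ and
$$
\lim_{|n|\to\infty}\frac{1}{2|n|}\log\big(|\psi(n)|^2+|\psi(n+1)|^2\big)=-L(E).
$$

\begin{theorem}\label{t.weak}
Suppose $\pi$ is irreducible and not of rotation class, and $f\in C^1[0,1]$ satisfies $f(0)\neq f(1)$. For almost every $\Lambda$ there is $\lambda_0(\Lambda)>0$ such that the following hold.
\begin{itemize}
\item[(a)] For $0<\lambda<\lambda_0(\Lambda)$, the integrated density of states is Lipschitz continuous, with constant $(4r+4)/(\lambda|f(1)-f(0)|)$.
\item[(b)] For every $\lambda>0$ and almost every $(\Lambda,\omega)$ with $\lambda<\lambda_0(\Lambda)$, the operator $H_\omega$ has pure point spectrum and all its eigenfunctions decay at the Lyapunov rate.
\end{itemize}
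\end{theorem}

Our second theorem holds at every coupling and includes periodic sampling functions. Given a Lipschitz function $f$ and numbers $\varepsilon_m>0$ with $\sum m\varepsilon_m<\infty$, put
\begin{equation}\label{f.ft}
f_t(\omega)=f(\omega)+\sum_{m\ge1}\varepsilon_m\big(t_{2m-1}\cos2\pi m\omega+t_{2m}\sin2\pi m\omega\big),
\end{equation}
where $t\in[-1,1]^\N$ carries the normalized product of Lebesgue measures.

\begin{theorem}\label{t.all}
Suppose $\pi$ is irreducible and not of rotation class, and let $\lambda>0$ be arbitrary. For almost every $t$ and almost every $\Lambda$, the operators with sampling function $f_t$ have the following properties.
\begin{itemize}
\item[(a)] Every open interval that meets $\Sigma$ meets it in a set of positive Lebesgue measure.
\item[(b)] For almost every $\omega$, the eigenvalues of $H_\omega$ whose eigenfunctions decay at the Lyapunov rate are dense in $\Sigma$. In particular, $\Sigma_\mathrm{pp}=\Sigma$.
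\end{itemize}
\end{theorem}

\noindent\textit{Remarks.} (i) The hypothesis on $f$ in Theorem~\ref{t.weak} is open and dense in $C^k[0,1]$ for every $k\ge1$. It holds, for instance, for $\cos2\pi\omega+\varepsilon\omega$ with any $\varepsilon\ne0$.
\\[1mm]
(ii) The $\varepsilon_m$ may decay as fast as we like. Thus the conclusion of Theorem~\ref{t.all} is prevalent, in the sense of \cite{hsy}, among $C^k$, $C^\infty$ or real-analytic functions, on the interval as well as on the circle.
\\[1mm]
(iii) Theorem~\ref{t.all} is false for rotations. Over a Diophantine rotation, every small analytic function on the circle gives purely absolutely continuous spectrum \cite{bj}. In both theorems a set of length vectors must be excluded, because of the Liouville examples in \cite{cdk}.
\\[1mm]
(iv) Theorem~\ref{t.all} does not exclude a singular continuous component. We do not know whether $\Sigma_\mathrm{sc}=\emptyset$ for typical $f$ at every coupling. Corollary~\ref{c.weight} gives a lower bound for the weight of the point spectrum that does not depend on $\lambda$.

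\smallskip

The proofs revolve around a signed measure $\nu$. It is the density of states, weighted by the velocity with which eigenvalues move when $f$ is translated. We show that $\nu$ has a bounded density for every interval exchange and every Lipschitz $f$. For monotone $f$, this is the spectral flow argument of \cite{jk,jls,jsy}. At small coupling, weak mixing forces all velocities to have the same sign, so that $\nu$ dominates the density of states. This is in the spirit of the premonotonic cocycles of Avila and Krikorian \cite{ak}. At arbitrary coupling, the discontinuities of $T$ prevent $\nu$ from vanishing on a portion of the spectrum, unless $f$ is exceptional. Finally, we show that the absolutely continuous part of the density of states is made up of eigenvalues.

That last step follows the scheme of Bourgain and Goldstein \cite{bg}, in which double resonances are removed by varying the dynamics. Determinants are estimated by counting eigenvalues, as in \cite{jk}. In place of analyticity we use a maximal inequality in the energy and a covering argument. Maximal inequalities of this kind, and differentiation along Fourier modes to prove prevalence, also appear in the work of Wang and Xu \cite{wx} on Cantor spectrum over rotations.

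The paper is arranged as follows. Sections~\ref{s.gen} and \ref{s.iet} contain the spectral and dynamical preliminaries. In Section~\ref{s.glob} we estimate eigenvalue counting functions and bound $\nu$. Section~\ref{s.ac} is the core of the paper and establishes absolute continuity properties of the density of states. In Section~\ref{s.pp} we pass from these to point spectrum and prove Theorems~\ref{t.weak} and \ref{t.all}.

\section{Spectral Preliminaries: Thouless, Kotani, Shnol}\label{s.gen}

From now on $\lambda$ is absorbed into $f$, except where it is displayed. The function $f$ is Lipschitz with a constant $K\ge1$, and we extend it to $\R$ so that it is constant on $(-\infty,0]$ and on $[1,\infty)$. Lebesgue measure is written $|\cdot|$. The general facts in this section can be found in \cite{df}.

For a bounded measurable $g$, let $M_g$ denote multiplication by $g(T^n\omega)$, so that $H=\Delta+M_f$. A bounded measurable family $A=(A_\omega)$ is \emph{covariant} if $\langle\delta_m,A_{T\omega}\delta_n\rangle=\langle\delta_{m+1},A_\omega\delta_{n+1}\rangle$. On such families,
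$$
\tau(A)=\int_\Omega\langle\delta_0,A_\omega\delta_0\rangle\,d\omega
$$
is a positive functional with $\tau(AB)=\tau(BA)$. Let $\mu_\omega$ be the spectral measure of $H_\omega$ and $\delta_0$. The density of states is the measure
$$
k(B)=\tau(\chi_B(H))=\int_\Omega\mu_\omega(B)\,d\omega.
$$
It has no atoms. If $T$ is minimal, then $\sigma(H_\omega)=\Sigma$ for every $\omega$ \cite[Theorem~4.2]{cdk}, and $\supp k=\Sigma$.

Let $c_n(\omega,E)$ be the number of eigenvalues $\le E$ of the restriction of $H_\omega$ to $[0,n-1]$. Then $\frac1n\int c_n(\omega,E)\,d\omega\to k((-\infty,E])$. Deleting the hopping between two neighboring sites is a perturbation with one positive and one negative eigenvalue. It therefore changes an eigenvalue counting function by at most one.

\begin{theorem}[Thouless Formula]\label{t.thouless}
If $T$ is ergodic, then $L(E)=\int\log|E-E'|\,dk(E')$ for every $E$.
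\end{theorem}

The next statement is \cite[Theorem~1.1]{cdk}, combined with Kotani's theorem that $\Sigma_\mathrm{ac}$ is the essential closure of $\{L=0\}$.

\begin{theorem}\label{t.kotani}
If $T$ satisfies the Keane condition and is weakly mixing, and $f$ is Lipschitz and non-constant, then $L(E)>0$ for Lebesgue almost every $E$.
\end{theorem}

\begin{theorem}[Shnol, Berezanskii]\label{t.shnol}
The spectral measures of $H_\omega$ are carried by the set of $E$ for which $H_\omega\psi=E\psi$ has a non-zero polynomially bounded solution.
\end{theorem}

\section{Interval Exchange Transformations}\label{s.iet}

\begin{defi}
Let $\Lambda=(\ell_1,\dots,\ell_r)$ have positive entries with sum $1$. Put $\beta_\alpha=\ell_1+\dots+\ell_\alpha$, $\beta_0=0$ and $I_\alpha=[\beta_{\alpha-1},\beta_\alpha)$. The interval exchange transformation $T=T_\Lambda$ acts on $I_\alpha$ as translation by
\begin{equation}\label{f.transl}
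v_\alpha=\sum_{\pi(i)<\pi(\alpha)}\ell_i-\sum_{i<\alpha}\ell_i .
\end{equation}
It satisfies the Keane condition if $T^m\beta_i\ne\beta_j$ for all $m\ge1$ and $1\le i,j<r$.
\end{defi}

We always assume that $\pi$ is irreducible, that is, it preserves no set $\{1,\dots,j\}$ with $j<r$. It is of rotation class if $\pi(i+1)\equiv\pi(i)+1 \pmod r$ for all $i<r$. We use three known results.

\begin{prop}\label{p.typ}
The following hold for almost every $\Lambda$.
\begin{itemize}
\item[(a)] $T$ satisfies the Keane condition. Hence all forward and backward orbits are dense.
\item[(b)] There are $C>0$ and $b\in(0,1]$ such that for every $\omega$, every interval $J\subseteq\Omega$ and every $n\ge1$,
\begin{equation}\label{f.disc}
\big|\#\{0\le j<n:T^j\omega\in J\}-n|J|\big|\le Cn^{1-b}.
\end{equation}
\item[(c)] If $\pi$ is not of rotation class, then $T$ is weakly mixing.
\end{itemize}
\end{prop}

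Part (a) is due to Keane \cite{k} and part (c) to Avila and Forni \cite{af}. Part (b) goes back to Zorich \cite{z} for $J=I_\alpha$. For general $J$, it is the bound on Birkhoff sums of functions of bounded variation that Marmi, Moussa and Yoccoz \cite[Sections~2.2--2.3]{mmy} prove for maps of Roth type, a class of full measure. Note that \eqref{f.disc} implies ergodicity, and uniform convergence of the Birkhoff averages of piecewise continuous functions.

Weak mixing enters through the next two lemmas. The first is a uniform Wiener-Wintner theorem; compare \cite{as}.

\begin{lemma}\label{l.ww}
Suppose $T$ is weakly mixing and obeys \eqref{f.disc}. If $g\in C[0,1]$ is real and has mean zero, then
$$
W_m:=\sup_{\omega\in\Omega,\,x\in\R}\Big|\frac1m\sum_{j=0}^{m-1}g(T^j\omega)e^{ijx}\Big|\to0\qquad(m\to\infty).
$$
\end{lemma}

\begin{proof}
Fix $q$ and replace each term by the mean of $q$ consecutive terms. This changes the average by at most $2q\|g\|_\infty/m$. By Cauchy-Schwarz, the squared modulus of the new average is at most
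$$
\frac1{q^2}\sum_{h,h'=0}^{q-1}\Big|\frac1m\sum_{j=0}^{m-1}g(T^{j+h}\omega)g(T^{j+h'}\omega)\Big|.
$$
As $m\to\infty$, this converges uniformly in $\omega$ to $q^{-2}\sum_{h,h'}|\int g\cdot g\circ T^{h-h'}|$. By weak mixing, the last expression tends to zero as $q\to\infty$.
\end{proof}

The second lemma restates observations from \cite[Section~5]{cdk}.

\begin{lemma}\label{l.fork}
Suppose $T$ satisfies the Keane condition and is weakly mixing, and $f$ is non-constant. Then there is $y\in(0,1)$ such that $f\circ T^n$ has a jump at $y$ for some $n\ge1$, while $T^j$ is a translation near $y$ for every $j\le0$.
\end{lemma}

\begin{proof}
If all $f\circ T^n$, $n\ge0$, were continuous, they would all be $K$-Lipschitz, because $T^n$ is a piecewise translation. They would then form a precompact subset of $L^2$. For a weakly mixing map, this forces $f$ to be constant. So some $f\circ T^n$ has a jump at some $y\in(0,1)$, and $T^iy\in\{\beta_1,\dots,\beta_{r-1}\}$ for some $i\ge0$.

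The left endpoints of the intervals $T(I_\alpha)$ include $0$. Each of them has the form $T\beta_l$ or $T^2\beta_l$ with $1\le l<r$. By the Keane condition, no $T^jy$ with $j\le0$ is such an endpoint. Hence $T^{-1}$ is a translation near each of these points.
\end{proof}

Finally, we describe how orbits depend on the lengths. The \emph{itinerary} of $\omega$ is the sequence $(\alpha_n)$ with $T^n\omega\in I_{\alpha_n}$. Let $\Lambda_s$ be obtained from $\Lambda$ by adding $s$ to $\ell_r$ and subtracting $s$ from $\ell_1$. The admissible $s$ form an interval of length at most $1$. Put $d_\alpha=\partial_sv_\alpha$, and define $\sigma_n=\sigma_n(\Lambda,\omega)$ by
$$
\sigma_0=0,\qquad \sigma_{n+1}-\sigma_n=d_{\alpha_n}\quad(n\in\Z).
$$

\begin{lemma}\label{l.shear}
{\rm(a)} We have $d_\alpha\in\{0,1,2\}$ for all $\alpha$, and $d_\alpha=1$ for $\alpha=\pi^{-1}(1)$. In particular, if \eqref{f.disc} holds, then $|\sigma_n|\ge c|n|$ for some $c>0$ and all large $|n|$.

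{\rm(b)} Fix $\omega$ and $M\ge1$. The admissible $s$ split into at most $2(2M+3)^r+1$ intervals and points, called cells, on which $(\alpha_n)_{|n|\le M}$ is constant. On a cell, $T_{\Lambda_s}^n\omega$ is an affine function of $s$ with slope $\sigma_n$, for $|n|\le M$.

{\rm(c)} At most $rm$ words of length $m$ occur in the itineraries of $T_\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{f.transl},
$$
d_\alpha=\chi(\pi(r)<\pi(\alpha))+\chi(1<\alpha)-\chi(\pi(1)<\pi(\alpha)).
$$
The last term vanishes if $\alpha=1$, and $\pi^{-1}(1)>1$ by irreducibility. This gives (a).

By induction on $|n|$, the itinerary on $[-M,M]$ is determined by the signs of the affine functions $s\mapsto\omega+\sum_in_i\ell_i(s)$ with integers $|n_i|\le M+1$. Each of these $(2M+3)^r$ functions is constant or has at most one zero. This gives (b).

The points whose itinerary begins with a given word of length $m$ form an interval. Its left endpoint is $0$ or one of the points $T^{-j}\beta_l$ with $0\le j<m$ and $1\le l<r$. This gives (c).
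\end{proof}

\section{Some Facts About the Density of States}\label{s.glob}

We first show that eigenvalue counting functions converge at a uniform rate.

\begin{lemma}\label{l.count}
Suppose $T$ obeys \eqref{f.disc}, and put $\eta_n=n^{-b/2}$. There is $C$ such that for all $n$, $\omega$ and $E$,
$$
k((-\infty,E-\eta_n])-C\eta_n\le\frac{c_n(\omega,E)}n\le k((-\infty,E+\eta_n])+C\eta_n .
$$
\end{lemma}

\begin{proof}
Let $m\le n$. Cut $[0,n-1]$ into blocks of length $m$, and average over the $m$ possible positions of the cuts. This gives
\begin{equation}\label{f.blocks}
c_n(\omega,E)=\frac1m\sum_{j=0}^{n-1}c_m(T^j\omega,E)+O\Big(\frac nm+m\Big).
\end{equation}
Integrating, dividing by $n$ and letting $n\to\infty$, we find
$$
\frac1m\int c_m(\omega,E)\,d\omega=k((-\infty,E])+O(1/m).
$$
Divide $\Omega$ into $O(m)$ intervals $J$ of length at most $1/(Km)$, on each of which $T^0,\dots,T^{m-1}$ are translations. For $\omega,\omega'\in J$ we have $c_m(\omega,E)\le c_m(\omega',E+1/m)$. Since $c_m\le m$, it follows from \eqref{f.disc} that
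$$
\frac1m\sum_{j=0}^{n-1}c_m(T^j\omega,E)\le\frac nm\int c_m(\omega',E+1/m)\,d\omega'+O(mn^{1-b}).
$$
Choose $m=\lceil n^{b/2}\rceil$ and insert this into \eqref{f.blocks}. This is the upper bound. The lower bound is proved in the same way.
\end{proof}

We now introduce the measure on which everything else depends:
\begin{equation}\label{f.nu}
\nu(B)=\tau(M_{f'}\chi_B(H))=\int_\Omega f'(\omega)\mu_\omega(B)\,d\omega .
\end{equation}
Clearly $|\nu|\le Kk$. The density of states may well be singular, but $\nu$ never is.

\begin{theorem}\label{t.flux}
For every interval exchange transformation of $r$ intervals, every Lipschitz $f$ and every Borel set $B$, we have $|\nu(B)|\le(2r+2)|B|$.
\end{theorem}

\begin{proof}
For $0<\theta<\min\ell_i$, let $H_\omega^\theta$ be the operator with potential $f(T^n\omega+\theta)$. The interval $X=[-2-\|f\|_\infty,2+\|f\|_\infty]$ contains the spectra of all operators below. Let $\varphi$ be a real polynomial and put $v=\int_X|\varphi'|$. We claim that
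\begin{equation}\label{f.shift}
|\tau(\varphi(H^\theta))-\tau(\varphi(H))|\le(2r+2)\theta v .
\end{equation}
After subtracting a constant from $\varphi$, we may assume that $|\varphi|\le v$ on $X$.

Let $Y$ be the set of $\omega$ for which $\omega$ and $\omega+\theta$ lie in the same $I_\alpha$. Both $Y$ and $Y+\theta$ have measure $1-r\theta$, and
\begin{equation}\label{f.comm}
T(\omega+\theta)=T\omega+\theta\qquad(\omega\in Y).
\end{equation}
Form $\tilde H^\theta_\omega$ from $H^\theta_\omega$ by deleting the hopping between $n$ and $n+1$ whenever $T^n\omega\notin Y$. Form $\tilde H_\omega$ from $H_\omega$ by deleting it whenever $T^n\omega\notin Y+\theta$. In a finite box, one deletion changes $\tr\varphi$ by at most $v$. A box of length $n$ contains on average at most $nr\theta$ deletions. Dividing by $n$ and letting $n\to\infty$, we obtain
$$
|\tau(\varphi(H^\theta))-\tau(\varphi(\tilde H^\theta))|\le r\theta v,\qquad|\tau(\varphi(H))-\tau(\varphi(\tilde H))|\le r\theta v.
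$$

Let $\omega<1-\theta$. Apply \eqref{f.comm} inductively, forward and backward from $n=0$. We see that the block of $\tilde H^\theta_\omega$ containing the origin and the block of $\tilde H_{\omega+\theta}$ containing the origin occupy the same sites, and that $T^n(\omega+\theta)=T^n\omega+\theta$ on these sites. The two blocks are therefore equal, and
$$
\langle\delta_0,\varphi(\tilde H_\omega^\theta)\delta_0\rangle=\langle\delta_0,\varphi(\tilde H_{\omega+\theta})\delta_0\rangle .
$$
Integration gives $|\tau(\varphi(\tilde H^\theta))-\tau(\varphi(\tilde H))|\le2\theta v$, which proves \eqref{f.shift}.

For almost every $\omega$, the function $f$ is differentiable at all points $T^n\omega$. By dominated convergence and the cyclicity of $\tau$,
$$
\frac d{d\theta}\Big|_{\theta=0}\tau\big((H^\theta)^m\big)=\sum_{i+j=m-1}\tau(H^iM_{f'}H^j)=m\,\tau(M_{f'}H^{m-1}).
$$
Thus \eqref{f.shift} yields $|\int\varphi'\,d\nu|\le(2r+2)\int_X|\varphi'|$. Since $\nu$ is supported in $X$ and polynomials are dense in $C(X)$, the theorem follows.
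\end{proof}

\section{Absolute Continuity of the Density of States for Schr\"odinger Operators Generated by Interval Exchange Transformations}\label{s.ac}

Theorem~\ref{t.flux} gives information about $k$ wherever we can rule out cancellation in \eqref{f.nu}. We do this first at small coupling. The point is that a state of nearly fixed kinetic energy cannot correlate with a weakly mixing sequence.

\begin{lemma}\label{l.flat}
Let $T$ and $g$ be as in Lemma~\ref{l.ww}. For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $u\in\ell^2(\Z)$ is a unit vector and $\|(\Delta-E)u\|\le\delta$ for some $E\in\R$, then $|\langle u,M_gu\rangle|\le\varepsilon$ for every $\omega$.
\end{lemma}

\begin{proof}
Since $\dist(E,[-2,2])\le\delta$, there is $\xi$ with $\|(\Delta-2\cos\xi)u\|\le2\delta$. Put $\gamma=\delta^{1/4}$, $\xi_1=\xi$ and $\xi_2=-\xi$. Write $u=u_0+u_1+u_2$ with disjoint Fourier supports. Here $\hat u_1$ and $\hat u_2$ are supported within distance $\gamma$ of $\xi_1$ and $\xi_2$ respectively, and $\hat u_0$ is supported at distance at least $\gamma$ from both. On the support of $\hat u_0$,
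$$
|2\cos x-2\cos\xi|=4\Big|\sin\frac{x-\xi}2\,\sin\frac{x+\xi}2\Big|\ge\frac{4\gamma^2}{\pi^2}.
$$
Hence $\|u_0\|\le5\delta^{1/2}$.

For $j=1,2$, write $u_j(n)=e^{i\xi_jn}w_j(n)$. Then $\|w_j\|\le1$ and $\|w_j(\cdot+1)-w_j\|\le\gamma$. For $j,l\in\{1,2\}$, the sequence $h=\overline{w_l}\,w_j$ therefore satisfies $\|h\|_{\ell^1}\le1$ and $\|h(\cdot+1)-h\|_{\ell^1}\le2\gamma$. With $a(n)=g(T^n\omega)e^{i(\xi_j-\xi_l)n}$, we have for any $m$
$$
\langle u_l,M_gu_j\rangle=\sum_n\frac1m\sum_{q=0}^{m-1}a(n+q)h(n+q).
$$
Replacing $h(n+q)$ by $h(n)$ costs at most $2m\gamma\|g\|_\infty$. What remains is bounded by $W_m$. Altogether,
$$
|\langle u,M_gu\rangle|\le4W_m+(8m\gamma+10\delta^{1/2})\|g\|_\infty .
$$
By Lemma~\ref{l.ww}, it suffices to choose first $m$ large and then $\delta$ small.
\end{proof}

\begin{theorem}\label{t.lip}
Suppose $T$ is weakly mixing and obeys \eqref{f.disc}. Let $f\in C^1[0,1]$ and assume $a:=f(1)-f(0)\ne0$. Then there is $\lambda_0>0$ such that for $0<\lambda<\lambda_0$, the density of states for the sampling function $\lambda f$ satisfies
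$$
k(B)\le\frac{4r+4}{\lambda|a|}\,|B|\qquad\text{for all Borel sets }B.
$$
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l.flat} to $g=f'-a$ with $\varepsilon=|a|/2$, and put $\lambda_0=\delta/(2\|f\|_\infty)$. It suffices to consider $B\subseteq[E-\delta/2,E+\delta/2]$. Let $P=\chi_B(H)$. Every unit vector $u$ in the range of $P$ satisfies
$$
\|(\Delta-E)u\|\le\delta/2+\lambda\|f\|_\infty\le\delta.
$$
Hence $a^{-1}PM_{f'}P\ge\frac12P$. The measure $\nu$ associated with $\lambda f$ therefore obeys
$$
|\nu(B)|=\lambda|\tau(PM_{f'}P)|\ge\tfrac12\lambda|a|\,k(B).
$$
Now apply Theorem~\ref{t.flux}.
\end{proof}

At larger coupling the velocities can have both signs, and we argue differently. For $\varphi\in C_c(\R)$, put
$$
u_\varphi(\omega)=\int\varphi\,d\mu_\omega.
$$
As $\omega$ tends to a point from one side, the potential converges pointwise and $H_\omega$ converges strongly. So $u_\varphi$ has one-sided limits everywhere. The next lemma says that every portion of the spectrum detects the discontinuities of $T$.

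\begin{lemma}\label{l.jump}
Suppose $T$ satisfies the Keane condition and is weakly mixing, and $f$ is non-constant. If the open interval $I$ meets $\Sigma$, then for some $\varphi\in C_c(I)$ the function $u_\varphi$ has a jump in $(0,1)$.
\end{lemma}

\begin{proof}
Suppose not. Take $y$ from Lemma~\ref{l.fork}. Let $H^\pm$ be the limits of $H_\omega$ as $\omega\to y\pm$, with potentials $V^\pm$ and Green's functions $G^\pm(n,j)=\langle\delta_n,(H^\pm-z)^{-1}\delta_j\rangle$. The potentials agree for $n\le0$, where we call them $V$, and they differ at some $n\ge1$.

For $j\le0$, the one-sided limits of $u_\varphi$ at $T^jy$ are $\langle\delta_j,\varphi(H^\pm)\delta_j\rangle$. By assumption, the spectral measures of $H^+$ and $H^-$ for $\delta_j$ therefore agree on $I$. Consequently
$$
D_j(z)=G^+(j,j)-G^-(j,j)\qquad(j\le0)
$$
is analytic on $(\C\setminus\R)\cup I$ and real on $I$.

Let $H_<$ be the common restriction of $H^\pm$ to $n\le-1$, and put
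$$
m(z)=\langle\delta_{-1},(H_<-z)^{-1}\delta_{-1}\rangle.
$$
Let $m^\pm$ be the analogous Weyl functions of the restrictions of $H^\pm$ to $n\ge1$. A Weyl function determines the potential, so $m^+\not\equiv m^-$. Since $G^\pm(0,0)=(V(0)-z-m-m^\pm)^{-1}$, it follows that $D_0\not\equiv0$.

For non-real $z$, let $\phi$ be the solution of the eigenvalue equation on $n\le0$ that is square-summable at $-\infty$ and has $\phi(0)=1$. Then
$$
\phi(-1)=-m,\qquad\phi(-2)=-(z-V(-1))m-1 .
$$
For $j\le0$, the sequence $n\mapsto G^+(n,j)-G^-(n,j)$ solves the same equation on $n\le0$ and is square-summable. So it is a multiple of $\phi$ there. By the symmetry of $G^\pm$, we get $D_j=\phi(j)^2D_0$. Using this for $j=-1$ and $j=-2$, we find
$$
m=\frac{D_{-2}-D_0-(z-V(-1))^2D_{-1}}{2(z-V(-1))D_0}.
$$
Thus $m$ is meromorphic across $I$ and real on $I$. Since $\delta_{-1}$ is cyclic, $H_<$ has no essential spectrum in $I$.

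On the other hand, the backward orbit of $y$ is dense and the iterates of $T$ are right-continuous. So every finite piece of the potential of any $H_\omega$ is approximated by pieces of $V$ arbitrarily far to the left. By Weyl's criterion, $\Sigma\subseteq\sigma_\mathrm{ess}(H_<)$. This contradicts $I\cap\Sigma\ne\emptyset$.
\end{proof}

\begin{theorem}\label{t.support}
Suppose $T$ satisfies the Keane condition and is weakly mixing, and let $f_t$ be given by \eqref{f.ft}. For almost every $t$, the absolutely continuous part of the density of states for $f_t$ gives positive mass to every open interval that meets $\Sigma$.

Moreover, the exceptional $t$ lie in a null set $Z_\Lambda$ for which $\{(t,\Lambda):t\in Z_\Lambda\}$ is Borel.
\end{theorem}

\begin{proof}
For real $\varphi\in C_c^\infty(\R)$ and Lipschitz $f$, put
$$
\Xi_\varphi(f)=\int\varphi\,d\nu=\tau(M_{f'}\varphi(H)).
$$
We compute the derivative of $\Xi_\varphi$ in the direction of a trigonometric polynomial $g$. Write $\varphi(E)=\int\hat\varphi(x)e^{ixE}\,dx$. By Duhamel's formula, the derivative of $\varphi(H)$ in the direction of a bounded operator $M$ is
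$$
D\varphi[M]=i\int\hat\varphi(x)\int_0^xe^{i(x-x')H}Me^{ix'H}\,dx'\,dx ,
$$
and $\|D\varphi[M]\|\le C_\varphi\|M\|$. Cyclicity of $\tau$ and the substitution $x'\mapsto x-x'$ give $\tau(M_{f'}D\varphi[M_g])=\tau(M_gD\varphi[M_{f'}])$. Therefore
\begin{equation}\label{f.deriv}
\frac d{ds}\Big|_{s=0}\Xi_\varphi(f+sg)=\int_\Omega(g'u_\varphi+gR)\,d\omega,
\end{equation}
where $R(\omega)=\langle\delta_0,D\varphi[M_{f'}]\delta_0\rangle$ is bounded and does not depend on $g$.

Suppose \eqref{f.deriv} vanishes for all $g=\cos2\pi m\omega$ and $g=\sin2\pi m\omega$, $m\ge1$. Then the distributional derivative of $u_\varphi$ on the circle is $R-\int R$. So $u_\varphi$ agrees almost everywhere with a Lipschitz function, and it has no jumps.

Let $\mathcal F$ be a countable subset of $C_c^\infty(\R)$ that contains a uniformly dense subset of $C_c(I)$ for each open interval $I$ with rational endpoints. For $\varphi\in\mathcal F$ and $j\ge1$, consider
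$$
Z_{\varphi,j}=\{t:\Xi_\varphi(f_t)=0,\ \partial_{t_j}\Xi_\varphi(f_t)\ne0\}.
$$
These conditions are Borel in $(t,\Lambda)$. Each line in the $t_j$ direction meets $Z_{\varphi,j}$ in a discrete set, so $Z_{\varphi,j}$ is null. Let $Z_\Lambda$ be the union of these sets, together with the point $t$ (there is at most one) for which $f_t$ is constant.

Let $t\notin Z_\Lambda$, and let $I$ be a rational open interval that meets $\Sigma$. The size of a jump of $u_\varphi$ depends continuously on $\varphi$ in the uniform norm. By Lemma~\ref{l.jump}, some $\varphi\in\mathcal F$ supported in $I$ therefore produces a jump. Then $\partial_{t_j}\Xi_\varphi(f_t)\ne0$ for some $j$, and hence $\Xi_\varphi(f_t)\neq0$. So $\nu$ does not vanish identically on $I$. But $\nu$ is absolutely continuous with respect to $k$, and by Theorem~\ref{t.flux} also with respect to Lebesgue measure. Thus $k$ is not purely singular on $I$.
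\end{proof}

\section{Point Spectrum for Schr\"odinger Operators Generated by Interval Exchange Transformations}\label{s.pp}

The following result converts the theorems of Section~\ref{s.ac} into statements about eigenvalues. It holds for every irreducible $\pi$.

\begin{theorem}\label{t.loc}
Let $f$ be Lipschitz. For almost every $\Lambda$ there is a Borel set $\mathcal G\subseteq\{L>0\}$ with $|\{L>0\}\setminus\mathcal G|=0$ and the following property. For almost every $\omega$ and all $E\in\mathcal G$, every non-zero polynomially bounded solution of $H_\omega\psi=E\psi$ decays at the Lyapunov rate. In particular, the spectral measures of $H_\omega$ are pure point on $\mathcal G$.
\end{theorem}

Put $p=9r+12$. We call a site $n$ \emph{$(N,E)$-resonant} if the restriction of $H_\omega$ to $[n-N,n+N]$ has an eigenvalue within distance $N^{-6p}$ of $E$.

\begin{lemma}\label{l.green}
Suppose $T$ obeys \eqref{f.disc}, and $E$ is such that
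\begin{equation}\label{f.max}
\sup_{\eta>0}\eta^{-1}k([E-\eta,E+\eta])<\infty .
\end{equation}
Write $L=L(E)$ and let $\varepsilon>0$. Then the $m$-step transfer matrices at energy $E$ have norm at most $Ce^{(L+\varepsilon)m}$, uniformly in $\omega$. Moreover, for $N\ge N_0(E,\varepsilon)$, all $\omega$, and all sites $n$ that are not $(N,E)$-resonant, every solution of $H_\omega\psi=E\psi$ satisfies
\begin{equation}\label{f.poisson}
|\psi(j)|\le e^{-(L-4\varepsilon)N}\max_\pm|\psi(n\pm(N+1))|\qquad(|j-n|\le1).
\end{equation}
\end{lemma}

\begin{proof}
For a box $B$ of length $m$, let $E_1,\dots,E_m$ be the eigenvalues of the restriction of $H_\omega$ to $B$, and put $P_B=\prod_j(E-E_j)$. Let $h_\eta(x)=\log\max(|E-x|,\eta)$. By Theorem~\ref{t.thouless}, $L\le\int h_\eta\,dk\le L+\varepsilon/2$ for small $\eta$. By Lemma~\ref{l.count}, $\frac1m\sum_jh_\eta(E_j)\to\int h_\eta\,dk$ uniformly in $\omega$ and $B$. Hence
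\begin{equation}\label{f.upper}
|P_B|\le Ce^{(L+\varepsilon)m}.
\end{equation}
The entries of transfer matrices are determinants of this kind, so the first claim follows.

Now let $B=[n-N,n+N]$, with $n$ not resonant, and $m=2N+1$. Then
$$
\log|P_B|=\sum_jh_\eta(E_j)-\int_{N^{-6p}}^\eta\#\{j:|E-E_j|<x\}\,\frac{dx}x .
$$
By Lemma~\ref{l.count} and \eqref{f.max}, the number in the integrand is at most $C_Em(x+\eta_m)$. So the integral is at most $C_Em(\eta+6p\,\eta_m\log N)$. Choosing first $\eta$ small and then $N$ large, we get $|P_B|\ge e^{(L-\varepsilon)m}$.

Let $G_B$ be the Green's function of the box. By Cramer's rule,
$$
|G_B(j,n+N)|=\frac{|P_{[n-N,j-1]}|}{|P_B|},\qquad|G_B(j,n-N)|=\frac{|P_{[j+1,n+N]}|}{|P_B|}.
$$
For $|j-n|\le1$, both are at most $Ce^{-(L-3\varepsilon)N}$ by \eqref{f.upper}. The estimate \eqref{f.poisson} now follows from
$$
\psi(j)=-G_B(j,n-N)\psi(n-N-1)-G_B(j,n+N)\psi(n+N+1).\qedhere
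$$
\end{proof}

We turn to double resonances. The eigenvalues of a box need not move when the phase changes, so we first discard the energies at which they accumulate.

Let $w=(w_{-N},\dots,w_{N-1})$ be a word of length $2N$ in the letters $1,\dots,r$. Define offsets by $q_0=0$ and $q_{j+1}-q_j=v_{w_j}(\Lambda)$. For $y\in[0,1]$, let $H(w,\Lambda,y)$ be the Schr\"odinger operator on $[-N,N]$ with potential $f(y+q_j)$. If the itinerary of $\omega$ reads $w$ on $[n-N,n+N-1]$, then the restriction of $H_\omega$ to $[n-N,n+N]$ is $H(w,\Lambda,T^n\omega)$. By Lemma~\ref{l.shear}(a),
\begin{equation}\label{f.boxlip}
\|H(w,\Lambda_s,y)-H(w,\Lambda_{s'},y')\|\le2KN|s-s'|+K|y-y'| .
\end{equation}
Define a measure on $\R$ by
$$
\kappa_{N,\Lambda}(B)=\sum_w\int_0^1\tr\chi_B(H(w,\Lambda,y))\,dy,
$$
where $w$ runs over the words of length $2N$ that occur for $T_\Lambda$. By Lemma~\ref{l.shear}(c), its total mass is at most $6rN^2$.

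\begin{defi}
The energy $E$ is $N$-regular for $\Lambda$ if $\kappa_{N,\Lambda}([E-\eta,E+\eta])\le N^4\eta$ for all $\eta>0$.
\end{defi}

By the Hardy-Littlewood maximal inequality, the energies that are not $N$-regular form a set of measure $O(N^{-2})$. So for each $\Lambda$, almost every $E$ is $N$-regular for all large $N$.

\begin{lemma}\label{l.double}
For almost every $(\Lambda,\omega)$, the following holds for all sufficiently large $N$. If $E$ is $N$-regular for $\Lambda$ and $N^8\le|n|\le N^9$, then the sites $0$ and $n$ are not both $(N,E)$-resonant.
\end{lemma}

\begin{proof}
Let $X_{N,n}$ be the set of $(\Lambda,\omega)$ such that $|\sigma_n|\ge N^7$ and both $0$ and $n$ are $(N,E)$-resonant for some $N$-regular $E$. This is the projection of a Borel set, so it is Lebesgue measurable. We will show that its measure is $O(N^{9r+1-p})$. The sum over $|n|\le N^9$ is then $O(N^{-2})$. For almost every $\Lambda$, Lemma~\ref{l.shear}(a) gives $|\sigma_n|\ge N^7$ whenever $|n|\ge N^8$ and $N$ is large. So the lemma will follow from the Borel-Cantelli lemma.

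Fix $\omega$ and a line $\{\Lambda_s\}$. Fix also one of the $O(N^{9r})$ cells given by Lemma~\ref{l.shear}(b) with $M=N^9+N$. We may assume $|\sigma_n|\ge N^7$ on this cell. The word $w$ around the site $n$ is constant on the cell, and $y(s)=T^n_{\Lambda_s}\omega$ is affine with slope $\sigma_n$. Let $E_i(s)$ be the $i$-th eigenvalue of the box $[-N,N]$. It is $2KN$-Lipschitz on the cell.

Let $S_i$ be the set of $s$ in the cell for which there is an energy $E(s)$, $N$-regular for $\Lambda_s$, within $N^{-6p}$ of both $E_i(s)$ and the spectrum of $H(w,\Lambda_s,y(s))$. There are $2N+1$ indices $i$. By Fubini's theorem, it is enough to show that $S_i$ has outer measure at most $4N^{-p}$ for $N\ge16K$.

We claim the following. \emph{If $s_0\in S_i$ and $N^{-6p}\le\rho\le N^{-1}$, then $S_i\cap[s_0-\rho,s_0+\rho]$ is covered by at most $N^5$ intervals of radius $N^{-6}\rho$ with centers in $S_i$.}

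Let $s_1,\dots,s_m$ be points of $S_i\cap[s_0-\rho,s_0+\rho]$ at mutual distances greater than $N^{-6}\rho$. For each $l$,
$$
|E(s_l)-E(s_0)|\le2N^{-6p}+2KN\rho.
$$
By \eqref{f.boxlip}, the operator $H(w,\Lambda_{s_0},y)$ then has an eigenvalue within
$$
3N^{-6p}+4KN\rho+\tfrac12KN\rho\le8KN\rho
$$
of $E(s_0)$ whenever $y\in[0,1]$ and $|y-y(s_l)|\le N\rho/2$. The points $y(s_l)$ are more than $N^7\cdot N^{-6}\rho=N\rho$ apart. So these $m$ sets of values of $y$ are disjoint, and each has length at least $N\rho/2$. The word $w$ occurs for $\Lambda_{s_0}$, and $E(s_0)$ is $N$-regular for $\Lambda_{s_0}$. Therefore
$$
\tfrac12mN\rho\le\kappa_{N,\Lambda_{s_0}}\big([E(s_0)-8KN\rho,E(s_0)+8KN\rho]\big)\le8KN^5\rho .
$$
Thus $m\le16KN^4\le N^5$. Taking a maximal such family of points proves the claim.

Cover $S_i$ by at most $N+1$ intervals of radius $N^{-1}$ with centers in $S_i$, and apply the claim $p$ times. We obtain a cover by at most $(N+1)N^{5p}$ intervals of radius $N^{-1-6p}$. Their total length is at most $4N^{-p}$.
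\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.loc}.]
Let $\Lambda$ be such that \eqref{f.disc} holds and the conclusion of Lemma~\ref{l.double} holds for almost every $\omega$. Fix such an $\omega$. Let $\mathcal G$ be the set of $E$ with $L(E)>0$ that obey \eqref{f.max} and are $N$-regular for all large $N$. The last two conditions hold for almost every $E$.

Let $E\in\mathcal G$ and $0<\varepsilon<L(E)/4$, and let $\psi$ be a non-zero polynomially bounded solution. Since $(\psi(0),\psi(1))\ne0$, the estimate \eqref{f.poisson} shows that the site $0$ is $(N,E)$-resonant for all large $N$. By Lemma~\ref{l.double}, \eqref{f.poisson} then holds at every site $n$ with $N^8\le|n|\le N^9$.

Given $n$ with $|n|$ large, put $N=\lceil(2|n|)^{1/9}\rceil$, so that $N^8=o(|n|)$. Starting from $n$, we can iterate \eqref{f.poisson} $\lfloor(|n|-N^8)/(N+1)\rfloor$ times without leaving the range $N^8\le|j|\le2|n|$. This gives
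$$
|\psi(n)|\le e^{-(L(E)-4\varepsilon)(1-o(1))|n|}\max_{|j|\le2|n|}|\psi(j)| .
$$
Since $\varepsilon$ is arbitrary, $\limsup_{|n|\to\infty}|n|^{-1}\log|\psi(n)|\le-L(E)$. A transfer matrix and its inverse have the same norm, so the first claim of Lemma~\ref{l.green} gives the matching lower bound. Thus $\psi$ decays at the Lyapunov rate.

By Theorem~\ref{t.shnol}, the spectral measures restricted to $\mathcal G$ are carried by the countable set of eigenvalues.
\end{proof}

In the remaining proofs $\pi$ is not of rotation class and the sampling function is non-constant. By Proposition~\ref{p.typ} and Theorem~\ref{t.kotani}, the set $\mathcal G$ then has full Lebesgue measure in $\R$ for almost every $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{t.weak}.]
Part (a) is Theorem~\ref{t.lip}, which applies to almost every $\Lambda$ by Proposition~\ref{p.typ}. For (b), fix $\lambda$ and apply Theorem~\ref{t.loc} to $\lambda f$. If $\lambda<\lambda_0(\Lambda)$, then $k(\R\setminus\mathcal G)=0$ by (a). Hence for almost every $\omega$ we have $\mu_{T^n\omega}(\R\setminus\mathcal G)=0$ for all $n$, that is, $\chi_{\R\setminus\mathcal G}(H_\omega)=0$. So the spectrum is pure point, all eigenvalues lie in $\mathcal G$, and all eigenfunctions decay at the Lyapunov rate.
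\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.all}.]
Absorb $\lambda$ into $f$ and the $\varepsilon_m$. By Proposition~\ref{p.typ} and Fubini's theorem, for almost every $t$ the conclusion of Theorem~\ref{t.support} holds for almost every $\Lambda$. This gives (a), since $k$ is supported on $\Sigma$.

Fix such a $t$ and apply Theorem~\ref{t.loc} to $f_t$. Let $I$ be a rational open interval that meets $\Sigma$. Since $\mathcal G$ has full measure, $k(I\cap\mathcal G)>0$. So the invariant set of $\omega$ with $\chi_{I\cap\mathcal G}(H_\omega)\ne0$ has positive measure, and by ergodicity it has full measure. For almost every $\omega$, the operator $H_\omega$ therefore has an eigenvalue in $I\cap\mathcal G$. There are countably many intervals $I$, and (b) follows.
\end{proof}

We close with a bound that needs neither small coupling nor a typical sampling function. Write $\mu_\omega^\mathrm{pp}$ for the pure point part of $\mu_\omega$.

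\begin{coro}\label{c.weight}
Suppose $\pi$ is not of rotation class and $f$ is Lipschitz and non-constant. For every $\lambda>0$ and almost every $\Lambda$, the operators \eqref{f.oper} satisfy
$$
\int_\Omega\mu_\omega^\mathrm{pp}(\R)\,d\omega\ge\frac{(f(1)-f(0))^2}{\int_0^1f'(\omega)^2\,d\omega}.
$$
\end{coro}

\begin{proof}
By Theorem~\ref{t.flux}, $\nu(\R\setminus\mathcal G)=0$. Hence $f(1)-f(0)=\int f'(\omega)\mu_\omega(\mathcal G)\,d\omega$. Now apply the Cauchy-Schwarz inequality and use $\mu_\omega(\mathcal G)^2\le\mu_\omega(\mathcal G)\le\mu_\omega^\mathrm{pp}(\R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as} I.~Assani, \textit{Wiener Wintner Ergodic Theorems}, World Scientific, 2003.

\bibitem{a} A.~Avila, On the Kotani-Last and Schr\"odinger conjectures, \textit{J. Amer. Math. Soc.} \textbf{28} (2015), 579--616.

\bibitem{af} A.~Avila, G.~Forni, Weak mixing for interval exchange transformations and translation flows, \textit{Ann. of Math.} \textbf{165} (2007), 637--664.

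\bibitem{ak} A.~Avila, R.~Krikorian, Monotonic cocycles, \textit{Invent. Math.} \textbf{202} (2015), 271--331.

\bibitem{bd} M.~Boshernitzan, D.~Damanik, Generic continuous spectrum for ergodic Schr\"odinger operators, \textit{Comm. Math. Phys.} \textbf{283} (2008), 647--662.

\bibitem{bg} J.~Bourgain, M.~Goldstein, On nonperturbative localization with quasi-periodic potential, \textit{Ann. of Math.} \textbf{152} (2000), 835--879.

\bibitem{bj} J.~Bourgain, S.~Jitomirskaya, Absolutely continuous spectrum for 1D quasiperiodic operators, \textit{Invent. Math.} \textbf{148} (2002), 453--463.

\bibitem{cdk} J.~Chaika, D.~Damanik, H.~Kr\"uger, Schr\"odinger operators defined by interval exchange transformations, \textit{J. Mod. Dyn.} \textbf{3} (2009), 253--270; arXiv:0809.3230.

\bibitem{cgo} M.~Cobo, C.~Gutierrez, C.~R.~de Oliveira, Cantor singular continuous spectrum for operators along interval exchange transformations, \textit{Proc. Amer. Math. Soc.} \textbf{136} (2008), 923--930.

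\bibitem{df} D.~Damanik, J.~Fillman, \textit{One-Dimensional Ergodic Schr\"odinger Operators, I. General Theory}, Amer. Math. Soc., 2022.

\bibitem{hsy} B.~Hunt, T.~Sauer, J.~Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \textit{Bull. Amer. Math. Soc.} \textbf{27} (1992), 217--238.

\bibitem{jsy} W.~Jian, Y.~Shi, D.~Yan, All coupling localization for quadratic skew-shift Schr\"odinger operators, arXiv:2612.36474.

\bibitem{jk} S.~Jitomirskaya, I.~Kachkovskiy, All couplings localization for quasiperiodic operators with monotone potentials, \textit{J. Eur. Math. Soc.} \textbf{21} (2019), 777--795.

\bibitem{jls} S.~Jitomirskaya, N.~Levi, T.~Stoiber, (Sharp arithmetic) localization beyond transversality, arXiv:2610.17139.

\bibitem{k} M.~Keane, Interval exchange transformations, \textit{Math. Z.} \textbf{141} (1975), 25--31.

\bibitem{mmy} S.~Marmi, P.~Moussa, J.-C.~Yoccoz, The cohomological equation for Roth-type interval exchange maps, \textit{J. Amer. Math. Soc.} \textbf{18} (2005), 823--872.

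\bibitem{vy} A.~Volberg, P.~Yuditskii, Kotani-Last problem and Hardy spaces on surfaces of Widom type, \textit{Invent. Math.} \textbf{197} (2014), 683--740.

\bibitem{wx} Y.~Wang, J.~Xu, Genericity and prevalence of Cantor spectrum for all irrational frequencies and nonzero couplings, arXiv:2612.47988.

\bibitem{z} A.~Zorich, Deviation for interval exchange transformations, \textit{Ergodic Theory Dynam. Systems} \textbf{17} (1997), 1477--1499.

\end{thebibliography}

\end{document}
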